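# A short proof of the lower bound for dynamic Dynamic Time Warping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Fischer, van der Hoog, Kipouridis, Kociumaka and Rotenberg reduced Negative-$k$-Clique to maintaining the DTW distance of two curves on the line. Their bound matches their data structure along the whole update/query trade-off. We give a short, self-contained proof of this theorem for all its parameters. In our reduction one curve never changes, and the other takes only three values.

## 1. Introduction

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_m)$ be sequences of reals. A *traversal* is a sequence of index pairs from $(1,1)$ to $(n,m)$ in which each step increases one or both indices by 1. Its cost is the sum of $|p_i-q_j|$ over its pairs $(i,j)$, and $\mathrm{DTW}(P,Q)$ is the minimum cost. In the dynamic problem, a *substitution* replaces one vertex, and a *query* asks for $\mathrm{DTW}(P,Q)$.

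*Negative-$k$-Clique* asks whether a $k$-partite graph with $N$ nodes and integer edge weights of absolute value $N^{O(k)}$ has a $k$-clique of negative total weight. The Negative-$k$-Clique Hypothesis says that this cannot be decided in time $N^{k-\Omega(1)}$. We prove the main theorem of [1].

**Theorem 1.** Fix $c\ge1$, $\beta\in[0,\frac12]$, $\gamma\in(0,1]$ and $\delta,\varepsilon>0$. Suppose that a data structure for curves in $\mathbb R$ with $m\in\Omega(n^{\gamma-\varepsilon})\cap O(n^{\gamma+\varepsilon})$ has

- preprocessing time $O((n+m)^c)$,
- substitution time $O(nm^{\beta-\delta})$, and
- query time $O(nm^{1-\beta-\delta})$.

Then, for some $k$ depending only on $(c,\beta,\gamma,\delta,\varepsilon)$, it can be used to solve Negative-$k$-Clique in time $O(N^{k-1})$. In particular, the hypothesis fails.

### Previous work

The paper [1] also gives a matching data structure, with update time $O(nm^\beta\log m)$ and query time $O(nm^{1-\beta}\log m)$. Its lower bound follows the approach of Cassis, Kociumaka and Wellnitz [2] for weighted edit distance, and is related to that of Abboud and Dahlgaard [3] for planar graphs.

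To my knowledge, the reduction in [1, Sections 4–5] is the only one known for Theorem 1. It passes through an intermediate grid problem, which is simulated in DTW by $20\times20$ gadgets and a case analysis of path reroutings. Hardness of the grid problem then requires a twelve-stage normal form for shortest paths, eleven classes of gadget costs, and a row-by-row implementation with carry-free arithmetic.

Alman and Vassilevska Williams [5] have since refuted the hypothesis, using a new algorithm for thin matrix products. So the last sentence of Theorem 1 now also follows from their much deeper result, although that route says nothing about DTW. We do not use it. What the theorem says about DTW is the reduction, which we prove from scratch and state without any hypothesis.

### What is new

An instance of *Negative Sum* has $k$ variables over $\{0,\dots,N-1\}$ and an objective $W=w_1+\dots+w_E$. Each *term* $w_e$ is a table of polynomially bounded integers that depends on at most $a$ of the variables. The question is whether some assignment has $W<0$. The numbers $k,a,E\ge1$ are constants, and we use the word RAM.

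Negative-$k$-Clique is a special case with $a=2$. Pad each part to $N$ nodes, and use one variable per part and one term per pair of parts. Give non-edges a weight exceeding the sum of all absolute edge weights.

**Theorem 2.** Split the variables into four sets having $S,T,J,L$ assignments respectively, so that $STJL=N^k$. Assume $TJ\le L$ and put $\Delta=N^{2a+1}$. For large $N$, Negative Sum reduces deterministically to one instance of dynamic DTW with
$$L\le n\le L\Delta,\qquad TJ\le m\le TJ\Delta,\qquad m\le n,$$
on which we make $ST$ queries and at most $S(T+J)\Delta$ substitutions. The reduction itself takes time $O((L+S(T+J))\Delta)$.

All coordinates are polynomially bounded integers. The curve $P$ never changes, and $Q$ takes values in a fixed set $\{-2H,H,2H\}$.

The main contribution is the proof, which rests on three simplifications.

1. **Keep $Q$ far from $P$.** A counting argument then determines the shape of optimal traversals, and no rerouting is needed (Lemma 1).
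2. **Use one kind of block, with an adjustable slope.** Editing only the two ends of $Q$ changes the slopes throughout (Lemma 3 and Section 4). This replaces the normal form and the gadget classes.
3. **Encode assignments by residues.** All tables become periodic, so they can be shifted freely and carries never arise.

The three-valued curve and the extension to $a>2$ come at no extra cost. I do not offer the latter as new evidence of hardness, since the corresponding hypergraph hypotheses have also been refuted [6].

From [1] we keep the four-way split of the variables with its update schedule, and the use of telescoping sums, binary expansions and separated weight scales. Lemma 1 is in the spirit of the alignment gadgets of Bringmann and Künnemann [4].

Below, $[\mathcal E]$ is 1 if the statement $\mathcal E$ holds and 0 otherwise.

## 2. DTW minimizes over monotone sequences

**Lemma 1.** Let $\mathbf x_1,\dots,\mathbf x_G\in\mathbb Z^d$ and $\mathbf y_1,\dots,\mathbf y_M\in\{0,1\}^d$, with $M\le G$. There are curves of lengths $n=1+G(2d+3)$ and $m=1+M(d+3)$ such that
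$$\mathrm{DTW}(P,Q)=C+2\min_{i_1<\dots<i_M}\ \sum_{z=1}^M\langle \mathbf x_{i_z},\mathbf y_z\rangle .$$
The curves and the number $C$ are computable in linear time. Neither $P$ nor $C$ depends on the bits of the $\mathbf y_z$, and flipping one bit changes one vertex of $Q$.

*Proof.* Put $X=\sum_i\|\mathbf x_i\|_1$, $A=2X+1$ and $H=2(n+m)A+1$. The curve $P$ consists of a single $0$ followed, for $i=1,\dots,G$, by
$$-A,\ \ \mathbf x_i,\ \ -A,\ \ \underbrace{0,\dots,0}_{d+1}.$$
Call the vertices $-A$ *markers*. Obtain the *word* $Y_z$ from the bit string $1\,\mathbf y_z\,1$ by writing $-2H$ for each 1 and $2H$ for each 0. Let
$$Q=H,\ Y_1,\ H,\ Y_2,\ \dots,\ H,\ Y_M,\ H.$$

Every vertex $p$ of $P$ has $|p|\le A<H$. So a pair of vertices $(p,q)$ costs $|q|-p$ if $q>0$, and $|q|+p$ if $q<0$. Up to an error of at most $(n+m)A<H/2$, a traversal therefore costs
$$H\cdot\big(\#\text{pairs}+\#\text{pairs containing a word vertex}\big).$$
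The bracket is at least $n+M(d+2)$. Equality holds exactly when each vertex of $P$ and each word vertex is used once. Call such traversals *tight*.

A tight traversal lays the words, in order, on *windows* of $d+2$ consecutive vertices of $P$. The vertices $H$ absorb the nonempty gaps before, between and after the windows. Conversely, every such choice of windows gives a tight traversal. In particular, we may choose any $M$ of the *proper* windows $(-A,\mathbf x_i,-A)$. So tight traversals exist, and hence every optimal traversal is tight.

A tight traversal costs exactly
$$H\big(n+M(d+2)\big)-\sum_i p_i+2Z,$$
where $Z$ is the sum of the vertices of $P$ that are paired with $-2H$. If the windows are the proper ones with indices $i_1<\dots<i_M$, then
$$Z=-2AM+\sum_z\langle\mathbf x_{i_z},\mathbf y_z\rangle\le-2AM+X.$$
Any other window contains at most one marker, so using one gives $Z\ge-2AM+A-X>-2AM+X$. Thus optimal traversals use only proper windows. The lemma follows with $C=H(n+M(d+2))-\sum_ip_i-4AM$. ∎

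We restate this in a more convenient form. Fix positive integers $\pi_1,\dots,\pi_E$. The *basis functions* are the identity $h\mapsto h$ and the indicators $h\mapsto[h\equiv\rho \pmod{\pi_e}]$, for $1\le e\le E$ and $0\le\rho<\pi_e$. A function is *simple* if it is given as an integer combination of basis functions. A *chain* is an integer sequence $0\le h_1\le\dots\le h_M\le R$.

**Corollary 2.** Let $f_1,\dots,f_M$ be simple functions with coefficients of absolute value at most $U$. One DTW query, on curves as in Lemma 1 with $G=R+M$ and $d=O(\log(2UM)\sum_e\pi_e)$, gives
$$\min_{\text{chains}}\ \sum_{z=1}^M f_z(h_z).$$
Replacing one $f_z$ by another such function takes at most $d$ substitutions.

*Proof.* Setting $i_z=h_z+z$ maps chains bijectively to sequences $1\le i_1<\dots<i_M\le G$. The function $i\mapsto f_z(i-z)$ is again simple: shifting permutes the indicators and adds a constant, and constants are combinations of indicators. Its coefficients have absolute value at most $U(M+1)$. Let $\ell$ be the bit length of this bound.

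Let $\mathbf x_i$ list the numbers $\pm2^b\phi(i)$, for both signs, all $0\le b<\ell$ and all basis functions $\phi$. Writing the coefficients in binary gives a 0/1 vector $\mathbf y_z$ with $\langle\mathbf x_i,\mathbf y_z\rangle=f_z(i-z)$ for all $i$. Apply Lemma 1. ∎

From now on we work only with chains.

## 3. A block with adjustable slope

A *block* is an integer sequence $u_0\le v_1\le u_1\le\dots\le v_T\le u_T$. It *climbs $g$ steps* if $u_0$ is even and the sequence reads $u_0,u_0+1,u_0+2,\dots,u_0+2g$ and then stays constant.

Given an integer *threshold* $\theta\le2T+1$ and functions $\psi_0=0,\psi_1,\dots,\psi_T:\mathbb Z\to\mathbb Z$, define the *penalty* $\Pi$ and the *payload* $\Psi$ of a block by
$$\Pi=(2T+2-\theta)(u_T-u_0)-\sum_{r=1}^T4(T+1-r)\,[v_r\text{ odd}],$$
$$\Psi=\sum_{r=1}^T[v_r\text{ odd}]\cdot(\psi_r-\psi_{r-1})(v_r-2r+1).$$
Rising has a price that depends on $\theta$, while making $v_r$ odd earns a reward that decreases with $r$. So the block climbs as long as the reward covers the price.

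**Lemma 3.** Let $1\le t\le T$. Among blocks in which every $u_r$ is even, the minimizers of $\Pi$ are exactly those that climb

- $t$ steps, if $\theta=2t+1$;
- $t-1$ or $t$ steps, if $\theta=2t$;
- $0$ steps, if $\theta\le0$.

A block that climbs $g$ steps has payload $\psi_g(u_0)$.

*Proof.* Let $F=\{r:v_r\text{ odd}\}$. Rearranging gives
$$\Pi=(2T+2-\theta)\sum_{r=1}^T\big(u_r-u_{r-1}-2[r\in F]\big)+2\sum_{r\in F}(2r-\theta).$$
The factor $2T+2-\theta$ is positive. Every term of the first sum is nonnegative, because the $u_r$ are even. For each even $u_0$ and each set $F$, exactly one block makes all these terms zero.

The second sum is minimal exactly when $F$ contains every $r<\theta/2$ and no $r>\theta/2$. This gives the three cases.

If the block climbs $g$ steps, then $F=\{1,\dots,g\}$ and $v_r-2r+1=u_0$ for all $r\in F$. So $\Psi$ telescopes to $\psi_g(u_0)$. ∎

## 4. Proof of Theorem 2

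Denote assignments to the first three sets of variables by $s\in\{1,\dots,S\}$, $t\in\{1,\dots,T\}$ and $j\in\{1,\dots,J\}$. We make one query for each pair $(s,t)$. It searches over all $j$ and all assignments to the fourth set.

**Encoding the fourth set.** Let $\mu_i=O(N)$ be the least power of the $i$-th odd prime that is at least $N$. An integer $x$ encodes the assignment that gives the $i$-th variable of the fourth set the value $(x\bmod\mu_i)\bmod N$. Let $\mu$ be the product of these moduli, so that $L\le\mu=O(L)$. By the Chinese remainder theorem:

> $(*)$ Any $4\mu$ consecutive integers contain, for each assignment, a multiple of 4 that encodes it.

Let $s_e$ be the restriction of $s$ to the variables on which $w_e$ depends. It has at most $N^a$ possible values $\sigma$, and exactly one if the restriction is empty. We can now write $W(s,t,j,x)=\sum_e w_e(s_e,t,j,x)$. Put
$$\hat w_e(\sigma,t,j,x)=[4\mid x]\cdot w_e(\sigma,t,j,x).$$
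As a function of $x$, this has period $\pi_e=O(N^a)$, where $\pi_e$ is 4 times the product of the at most $a$ moduli relevant to $w_e$. We use these periods to define simple functions.

**The chain.** The chain is a concatenation of blocks, where the last entry of each block is the first entry of the next. The blocks form $J$ consecutive *groups*. Group $j$ consists of the following, in order.

- For $e=1,\dots,E$ in turn, there is one block $(j,e,\sigma)$ for each possible value $\sigma$ of $s_e$. Its functions are
$$\psi_r(u)=\hat w_e\big(\sigma,\,r,\,j,\,u-2r(e-1)\big)\qquad(1\le r\le T).$$
If $\sigma=s_e$, the block is *on* and has threshold $2t+1$. Otherwise it is *off* and has threshold $2t-2T\le0$.
- Last comes one *switch* block, with threshold $2t$ and all $\psi_r=0$.

There are $K=O(JN^a)$ blocks and $M=2TK+1$ entries. Let $R=4\mu+2M$.

Let $w_{\max}$ be the largest absolute value in the tables. For all chains and all $(s,t)$, the total penalty and the total payload have absolute value at most $B_0=4KT(R+T+w_{\max})$. Put $B=2B_0+1$, and give a chain the cost
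$$B^2\cdot\#\{\text{odd entries of type }u\}\;+\;B\sum_{\text{blocks}}\Pi\;+\;\sum_{\text{blocks}}\Psi. \tag{1}$$
Expanding (1) gives a sum of functions of single entries. Each is linear, or has period 2, or has period $\pi_e$ for some $e$. Since the $\pi_e$ are even, (1) has the form $\sum_z f_z(h_z)$ with simple $f_z$ whose coefficients are polynomially bounded. Corollary 2 therefore applies, with $d=O(N^a\log N)$.

**What a query returns.** Call a chain *regular* if its on blocks climb $t$ steps, its off blocks climb 0 steps, and each switch climbs $t-1$ or $t$ steps. A regular chain rises by less than $M$ in total, so one exists that starts at 0.

By the choice of $B$, minimizing (1) minimizes its three parts lexicographically. By Lemma 3, the regular chains are exactly the minimizers of the first two parts. Hence the optimum, reduced modulo $B$ into $[-B_0,B_0]$, is the least total payload of a regular chain.

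Consider a regular chain whose group $j$ starts at the value $x_j$. Each term has exactly one on block in this group, and that block rises by $2t$. So the on block of term $e$ starts at $x_j+2t(e-1)$. By Lemma 3, its payload is $\hat w_e(s_e,t,j,x_j)$. Off blocks and switches have payload 0. The total payload is therefore
$$\sum_{j=1}^J\,[4\mid x_j]\cdot W(s,t,j,x_j). \tag{2}$$

**Claim.** Some regular chain has negative total payload if and only if $W(s,t,j,x)<0$ for some $j$ and $x$.

*Proof.* If (2) is negative, then so is one of its terms.

Conversely, let $W(s,t,j,x)<0$. By $(*)$ we may assume that $4\mid x$ and $M\le x<M+4\mu$. Start group $j$ at $x_j=x$. Each group can rise by either $2t(E+1)-2$ or $2t(E+1)$, depending on its switch. These are consecutive even numbers. So, working outward from group $j$ in both directions, we can set the switches to make $x_{j'}\equiv2\pmod4$ for every $j'\ne j$.

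The whole sequence rises by less than $M$, so it stays within $[0,R]$. It is thus a regular chain, and by (2) its total payload is $W(s,t,j,x)<0$. ∎

One query for each $(s,t)$ therefore decides the instance.

**Updates.** The pair $(s,t)$ enters (1) only through the thresholds, that is, through
$$-B\sum_{\text{blocks}}\theta\cdot(u_T-u_0).$$
This involves only the $K+1$ block endpoints. So moving to any other pair $(s,t)$ changes at most $K+1$ of the functions $f_z$.

Moreover, every threshold equals $2t$ plus a number independent of $t$. The part that depends on $t$ thus telescopes to
$$-2Bt\,(h_M-h_1).$$
So changing $t$ alone changes only $f_1$ and $f_M$.

We loop over $s$ and, for each $s$, over $t$. This takes $ST$ queries and at most $S(K+1+2T)\,d$ substitutions.

**Sizes.** We have $TJ\le M=O(TJN^a)$ and, since $TJ\le L$, also $L\le R+M=O(LN^a)$. The lengths are $n=1+(R+M)(2d+3)$ and $m=1+M(d+3)\le n$. Since $N^ad=O(N^{2a}\log N)=o(\Delta)$, the stated bounds on $n$, $m$ and the number of substitutions hold for large $N$.

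The curve $P$ is built in time $O(n)$. Each word of $Q$ is built or rebuilt in time $O(d)$, by tabulating one period of each summand of $f_z$. This gives the stated running time. The remaining properties of the curves come from the construction in Lemma 1. ∎

## 5. Proof of Theorem 1

We may assume $\delta\le1$. Let
$$\kappa=\Big\lceil\max\Big\{5c,\ \frac7\varepsilon,\ \frac{19}{\delta\gamma}\Big\}\Big\rceil,\qquad k=\lceil(c+2)\kappa\rceil .$$
Apply Theorem 2 with $a=2$, so that $\Delta=N^5$, and with
$$T=N^{\lfloor\beta\gamma\kappa\rfloor},\qquad J=N^{\lfloor(1-\beta)\gamma\kappa\rfloor},\qquad L=N^\kappa,\qquad S=\frac{N^k}{TJL}.$$
Then $T\le J$ and $TJ\le L$. The lengths satisfy
$$N^\kappa\le n\le N^{\kappa+5},\qquad N^{\gamma\kappa-2}\le m\le N^{\gamma\kappa+5}.$$
Hence $|\log_n m-\gamma|\le7/\kappa\le\varepsilon$, and the data structure applies. We also have
$$n\le LN^5,\qquad m^\beta\le TN^6,\qquad m^{1-\beta}\le JN^6,\qquad m^{-\delta}\le N^{2-\delta\gamma\kappa}.$$

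Up to constant factors, the running times are as follows.

| Task | Time |
|---|---|
| Substitutions | $SJN^5\cdot nm^{\beta-\delta}\le N^{k-\delta\gamma\kappa+18}$ |
| Queries | $ST\cdot nm^{1-\beta-\delta}\le N^{k-\delta\gamma\kappa+13}$ |
| Preprocessing | $N^{c(\kappa+5)}\le N^{k-\kappa}$ |
| The reduction itself | $(L+SJ)N^5\le2N^{k-\kappa+5}$ |

The total is $O(N^{k-\delta\gamma\kappa+18})$, which is $O(N^{k-1})$ by the choice of $\kappa$. ∎
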